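# The phantom correspondence without projectives, and Salce's problem for ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Huang proved a four-way bijection between special approximating ideals and subfunctors of $\mathbb E$ in an extriangulated category with enough projective and injective objects. We extend it to every extriangulated or $n$-exangulated category, and determine exactly when it holds in its original form. In every Grothendieck category we obtain a correspondence for all precovering phantom ideals. An example on an elliptic curve shows that their precovers need not be special, even when the ideal contains the identities of a set of generators. We also prove that every ideal cotorsion pair of abelian groups is complete if and only if the weak Vopěnka principle holds. Finally, we answer a question of Zhao–Huang and a question of Fu–Herzog–Hu–Zhu.

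## 1. Introduction

### 1.1. Notation

Let $(\mathscr C,\mathbb E,\mathfrak s)$ be an extriangulated category [NP]. An extension $\delta\in\mathbb E(C,A)$ is realized by
$$A\xrightarrow{\iota_\delta}B\xrightarrow{\pi_\delta}C.$$
We call $f^*\delta$ a pullback and $a_*\delta$ a pushout of $\delta$. Morphisms $f,a$ are orthogonal, written $f\perp a$, if $\mathbb E(f,a)=0$. An *ideal cotorsion pair* is a pair of ideals $(\mathcal I,\mathcal J)$ with $\mathcal I={}^\perp\mathcal J$ and $\mathcal J=\mathcal I^\perp$.

"Subfunctor" means additive subbifunctor of $\mathbb E$. An ideal $\mathcal I$ gives subfunctors $\mathcal I^*=\{i^*\delta: i\in\mathcal I\}$ and $\mathcal I_*=\{i_*\delta:i\in\mathcal I\}$. A subfunctor $\mathbb F$ gives ideals
$$\begin{aligned}
\operatorname{Ph}(\mathbb F)&=\{f: f^*\delta\in\mathbb F\text{ for all }\delta\},&
\mathbb F\text{-proj}&=\{f:f^*\delta=0\text{ for all }\delta\in\mathbb F\},\\
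\operatorname{Coph}(\mathbb F)&=\{a: a_*\delta\in\mathbb F\text{ for all }\delta\},&
\mathbb F\text{-inj}&=\{a:a_*\delta=0\text{ for all }\delta\in\mathbb F\}.
\end{aligned}$$
A *phantom ideal* is an ideal of the form $\operatorname{Ph}(\mathbb F)$, with $\mathbb F$ arbitrary. The four classes of [ZH] are the following.

- $\mathsf{PC}$, the *special precovering* ideals $\mathcal I$: every $C$ has some $\delta\in(\mathcal I^\perp)_*(C,-)$ with $\pi_\delta\in\mathcal I$.
- $\mathsf{PE}$, the *special preenveloping* ideals $\mathcal J$: every $A$ has some $\delta\in({}^\perp\mathcal J)^*(-,A)$ with $\iota_\delta\in\mathcal J$.
- $\mathsf{SI}$, the subfunctors $\mathbb F$ with *enough special injective morphisms*: every $A$ has some $\delta\in\operatorname{Ph}(\mathbb F)^*(-,A)$ with $\iota_\delta\in\mathbb F\text{-inj}$.
- $\mathsf{SP}$, the subfunctors with *enough special projective morphisms*, defined dually.

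An ideal cotorsion pair is *complete* if $\mathcal I\in\mathsf{PC}$ and $\mathcal J\in\mathsf{PE}$. If the definition of $\mathsf{SI}$ is weakened to require only $\delta\in\mathbb F$, then $\mathbb F$ has *enough injective morphisms*. We say that $\mathscr C$ has enough injective morphisms if $\mathbb E$ does. Enough projective morphisms is the dual notion.

An ideal $\mathcal I$ is *object-special precovering* if every $C$ has some $\delta\in\mathbb E(C,A)$ with $\pi_\delta\in\mathcal I$ and $1_A\in\mathcal I^\perp$. Object-special preenveloping is dual. A subfunctor $\mathbb F\in\mathsf{SI}$ has *enough special injective objects* if the target $Y$ of each $\iota_\delta$ can be chosen with $1_Y\in\mathbb F\text{-inj}$.

We work in Gödel–Bernays set theory with global choice. A bijection between collections of ideals or subfunctors means a pair of mutually inverse operations.

### 1.2. Previous results

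The correspondence originates with Fu, Guil Asensio, Herzog and Torrecillas [FGHT]. Zhao and Huang [ZH, §4] proved that orthogonality and the operations above give bijections among $\mathsf{PC},\mathsf{PE},\mathsf{SI},\mathsf{SP}$ when $\mathscr C$ has enough projective and injective objects. Assuming enough injective objects and projective morphisms, they also matched object-special precovering ideals with subfunctors having enough special injective objects [ZH, §5].

The central step is the ideal version of Salce's lemma. It is known under the weaker assumption of enough projective and injective *morphisms* for exact categories [FH, Theorem 6.3], and in triangulated and $n$-angulated settings [BM, Theorem 3.3.3], [TWZ, Theorem 3.16]. See also [XFGS] for extriangulated categories. Higher versions for certain $n$-cluster tilting subcategories appear in [AS] and [WW].

Without enough projective morphisms, Estrada, Guil Asensio and Odabaşı [EGO] gave sufficient conditions for the phantom ideal of an exact substructure of a locally presentable exact category to be (special) precovering.

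### 1.3. New results

Define two subclasses:

- $\mathsf{PE}^\circ$ consists of the $\mathcal J\in\mathsf{PE}$ such that every $C$ has some $\gamma\in\mathbb E(C,K)$ with $\mathcal J_*(C,-)=\{j_*\gamma:j\in\mathcal J\}$.
- $\mathsf{SI}^\circ$ consists of the $\mathbb F\in\mathsf{SI}$ such that every $C$ has a *test extension*: some $\gamma\in\mathbb E(C,K)$ for which $f^*\gamma\in\mathbb F$ implies $f\in\operatorname{Ph}(\mathbb F)$.

Define $\mathsf{PC}^\circ$ and $\mathsf{SP}^\circ$ dually.

**Theorem A.** *Let $\mathscr C$ be any extriangulated category.*

(a) *The maps $\mathcal J\mapsto({}^\perp\mathcal J)^*$ and $\mathbb F\mapsto\mathbb F\text{-inj}$ are inverse bijections $\mathsf{PE}\leftrightarrow\mathsf{SI}$. Dually, $\mathcal I\mapsto(\mathcal I^\perp)_*$ and $\mathbb G\mapsto\mathbb G\text{-proj}$ are inverse bijections $\mathsf{PC}\leftrightarrow\mathsf{SP}$.*

(b) *Sending $(\mathcal I,\mathcal J)$ to $\mathcal I,\mathcal J,\mathcal I^*,\mathcal J_*$ gives bijections from the complete ideal cotorsion pairs onto $\mathsf{PC}^\circ,\mathsf{PE}^\circ,\mathsf{SI}^\circ,\mathsf{SP}^\circ$, respectively. For such a pair,*
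$$\mathcal I=\operatorname{Ph}(\mathcal I^*)=\mathcal J_*\text{-proj},\qquad \mathcal J=\operatorname{Coph}(\mathcal J_*)=\mathcal I^*\text{-inj}.$$

(c) *Each of the equalities $\mathsf{PE}^\circ=\mathsf{PE}$ and $\mathsf{SI}^\circ=\mathsf{SI}$ is equivalent to $\mathscr C$ having enough projective morphisms, and dually. Hence the Zhao–Huang correspondence among the four full classes holds if and only if $\mathscr C$ has enough projective and injective morphisms.*

(d) *Suppose only that $\mathscr C$ has enough injective objects. Then $(-)^*$ and $\operatorname{Ph}$ are inverse bijections between the object-special precovering ideals and the subfunctors $\mathbb F$ with enough special injective objects such that every object is the target of an $\mathbb F$-phantom deflation.*

Parts (b) and (d) contain the two main theorems of [ZH]. The sufficiency in (c) is the known form of Salce's lemma. Parts (a)–(c) also hold, with the same proofs, in every $n$-exangulated category.

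The next theorem dispenses with test extensions. It replaces enough projective morphisms by the following condition.

**(P)** Every object $C$ has a set $\Gamma$ of extensions in $\mathbb E(C,-)$ such that:

1. every extension in $\mathbb E(C,-)$ is a pushout of a member of $\Gamma$;
2. for every family $(\delta_\gamma)_{\gamma\in\Gamma}$ in $\mathbb E(C,-)$, there is a morphism $i:X\to C$ such that $f$ factors through $i$ if and only if $f^*\delta_\gamma=0$ for all $\gamma$.

Condition (P) holds if there are enough projective morphisms, and it holds in every Grothendieck category (Lemma 4.2).

**Theorem B.** *Suppose that $\mathscr C$ has enough injective morphisms and satisfies* (P). *For example, $\mathscr C$ may be any Grothendieck category.*

(a) *$\operatorname{Ph}(\mathbb F)$ is precovering for every subfunctor $\mathbb F$ with enough injective morphisms.*

(b) *The maps $(-)^\perp$ and $(-)^*$ are bijections from the precovering phantom ideals onto $\mathsf{PE}$ and $\mathsf{SI}$. Their inverses are ${}^\perp(-)$ and $\operatorname{Ph}$.*

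(c) *For an ideal cotorsion pair $(\mathcal I,\mathcal J)$, the following are equivalent: $\mathcal I$ is precovering; $\mathcal J$ is preenveloping; $\mathcal J$ is special preenveloping.*

(d) *The precovering phantom ideals coincide with $\mathsf{PC}$ if and only if $\mathscr C$ has enough projective morphisms. For a Grothendieck category, this means that products are exact.*

In a Grothendieck category, a cotorsion pair of objects generated by a set containing a generator is complete; see [SŠ]. The ideal analogue is false. In particular, the test extensions in Theorem A(b) cannot be replaced by the phantom deflations that suffice in Theorem A(d).

**Theorem C.** *Let $X$ be an elliptic curve over an algebraically closed field. There is a set $\mathcal S$ of morphisms in $\operatorname{Qcoh}X$, containing the identities of a set of generators, with the following properties. The ideal $\mathcal J=\mathcal S^\perp$ is special preenveloping. Every object has an epic precover by $\mathcal I={}^\perp\mathcal J$. But $\mathcal O_X$ has no special $\mathcal I$-precover.*

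It remains to ask whether these correspondences account for *all* ideal cotorsion pairs. For cotorsion pairs of objects, Salce asked whether every pair of classes of abelian groups is complete. A negative answer is consistent [ES], and a positive answer is consistent relative to Vopěnka's principle [C]. For ideals we obtain an exact equivalence. The *weak Vopěnka principle* (WVP) states that $\mathrm{Ord}^{\mathrm{op}}$ has no full embedding into the category of graphs.

**Theorem D.** *The following are equivalent.*

1. *WVP holds.*
2. *In every Grothendieck category, every ideal cotorsion pair $(\mathcal I,\mathcal J)$ has $\mathcal I$ precovering and $\mathcal J$ special preenveloping.*
3. *Every ideal cotorsion pair in a Grothendieck category with exact products is complete.*
4. *Every ideal cotorsion pair of abelian groups is complete.*

By Wilson [W], WVP is equivalent to the large cardinal principle "Ord is Woodin". Thus incomplete ideal cotorsion pairs of abelian groups exist, for example, if $V=L$.

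Section 7 gives negative answers to [ZH, Question 5.6] and to the question on sums of ideals in [FHHZ, §4].

## 2. Preliminaries

The long exact sequences of [NP, Corollary 3.12] give the following for $\delta\in\mathbb E(C,A)$.

**(E1)** $f^*\delta=0$ if and only if $f$ factors through $\pi_\delta$. Dually, $a_*\delta=0$ if and only if $a$ factors through $\iota_\delta$.

**(E2)** For $\eta\in\mathbb E(C,-)$, we have $\pi_\delta^*\eta=0$ if and only if $\eta$ is a pushout of $\delta$. For $\eta\in\mathbb E(-,A)$, we have $(\iota_\delta)_*\eta=0$ if and only if $\eta$ is a pullback of $\delta$.

Apart from biadditivity, these are the only properties of $\mathbb E$ used in Theorem A(a)–(c) and in the general statements of Theorem B. They also hold in $n$-exangulated categories, with $\iota_\delta$ and $\pi_\delta$ the first and last maps of a realization [HLN, §§2–3].

Directly from the definitions,
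$$\mathcal I^*\text{-inj}=\mathcal I^\perp,\qquad \mathcal J_*\text{-proj}={}^\perp\mathcal J,\qquad \mathcal I\subseteq\operatorname{Ph}(\mathcal I^*),\qquad \operatorname{Ph}(\mathbb F)^*\subseteq\mathbb F.$$

We say that $\delta\in\mathbb F(C,A)$ *generates* $\mathbb F(-,A)$ if every element of $\mathbb F(-,A)$ is a pullback of $\delta$. Generation of $\mathbb F(C,-)$ is defined using pushouts. We use the following standard lemma and its dual; compare [ZH, §3].

**Lemma 2.1.** *Let $\delta\in\mathbb F(C,A)$. Then $\iota_\delta\in\mathbb F\text{-inj}$ if and only if $\delta$ generates $\mathbb F(-,A)$. In that case $\iota_\delta$ is an $\mathbb F\text{-inj}$-preenvelope, and*
$$\mathbb F(-,A)=\{\eta\in\mathbb E(-,A):(\iota_\delta)_*\eta=0\}.$$
*If $\mathbb F$ has enough injective morphisms, then $\operatorname{Ph}(\mathbb F)={}^\perp(\mathbb F\text{-inj})$.*

*Proof.* The equivalence and the displayed formula follow from (E2). An $\mathbb F$-injective morphism out of $A$ kills $\delta$, so it factors through $\iota_\delta$ by (E1). If $\mathbb F$ has enough injective morphisms, the formula shows that $f^*\varepsilon\in\mathbb F$ if and only if $a_*f^*\varepsilon=0$ for every $a\in\mathbb F\text{-inj}$. This gives the last assertion. ∎

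## 3. Proof of Theorem A

**(a)** Let $\mathcal J\in\mathsf{PE}$, and put $\mathcal I={}^\perp\mathcal J$ and $\mathbb F=\mathcal I^*$. Then $\mathcal J\subseteq\mathcal I^\perp=\mathbb F\text{-inj}$. Every $A$ has some $\delta\in\mathbb F(-,A)$ with $\iota_\delta\in\mathcal J$. By Lemma 2.1, every $\mathbb F$-injective morphism out of $A$ factors through $\iota_\delta$. Hence $\mathbb F\text{-inj}=\mathcal J$. Since $\mathcal I\subseteq\operatorname{Ph}(\mathbb F)$, we have $\delta\in\operatorname{Ph}(\mathbb F)^*$. Thus $\mathbb F\in\mathsf{SI}$.

Conversely, let $\mathbb F\in\mathsf{SI}$ and $\mathcal J=\mathbb F\text{-inj}$. Lemma 2.1 gives ${}^\perp\mathcal J=\operatorname{Ph}(\mathbb F)$. The extensions witnessing $\mathbb F\in\mathsf{SI}$ therefore witness $\mathcal J\in\mathsf{PE}$. They generate the functors $\mathbb F(-,A)$ and lie in $\operatorname{Ph}(\mathbb F)^*\subseteq\mathbb F$. So $\mathbb F=({}^\perp\mathcal J)^*$. The second bijection is dual.

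**(b)** Let $\mathcal J\in\mathsf{PE}$, $\mathcal I={}^\perp\mathcal J$ and $\mathbb F=\mathcal I^*$. By the proof of (a),
$$\mathcal J=\mathcal I^\perp=\mathbb F\text{-inj},\qquad \mathcal I=\operatorname{Ph}(\mathbb F).\tag{3.1}$$
By (a) and duality, it suffices to prove that the following are equivalent:
$$\text{(i) }\mathcal I\in\mathsf{PC};\qquad\text{(ii) }\mathcal J\in\mathsf{PE}^\circ;\qquad\text{(iii) }\mathbb F\in\mathsf{SI}^\circ.$$

(i)⇒(ii). Given $C$, choose $\delta=j_*\gamma\in\mathbb E(C,-)$ with $j\in\mathcal J$ and $\pi_\delta\in\mathcal I=\mathcal J_*\text{-proj}$. By the dual of Lemma 2.1, $\delta$ generates $\mathcal J_*(C,-)$. So every element of this functor has the form $(aj)_*\gamma$, with $aj\in\mathcal J$.

(ii)⇒(iii). Take $\gamma$ as in (ii), and suppose $f^*\gamma\in\mathbb F$. Then $f^*j_*\gamma=0$ for all $j\in\mathcal J$. Hence $f$ kills $\mathcal J_*(C,-)$, so $f\in{}^\perp\mathcal J=\operatorname{Ph}(\mathbb F)$.

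(iii)⇒(i). Let $\gamma\in\mathbb E(C,K)$ be a test extension. Choose $\eta\in\mathbb F(-,K)$ with $e=\iota_\eta\in\mathcal J$, and put $\pi=\pi_{e_*\gamma}$. Then $e_*\pi^*\gamma=\pi^*e_*\gamma=0$, so $\pi^*\gamma\in\mathbb F$ by Lemma 2.1. Hence $\pi\in\operatorname{Ph}(\mathbb F)=\mathcal I$. Since $e\in\mathcal I^\perp$, this is a special precover.

**(c)** By (E2), $\mathscr C$ has enough projective morphisms if and only if every $\mathbb E(C,-)$ is generated by one extension $\gamma$. In that case every $j_*\delta$ has the form $(ja)_*\gamma$, so $\mathsf{PE}^\circ=\mathsf{PE}$.

Conversely, the ideal $\mathcal J$ of all morphisms lies in $\mathsf{PE}$, as the zero extensions show. It satisfies $\mathcal J_*=\mathbb E$. If it lies in $\mathsf{PE}^\circ$, every $\mathbb E(C,-)$ is therefore generated by one extension. The remaining assertions follow from the equivalence of (i)–(iii) and duality.

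**(d)** Let $\mathbb F$ be as in the statement. Given $C$, choose $\gamma\in\mathbb E(C,K)$ with $\pi_\gamma\in\operatorname{Ph}(\mathbb F)$. We show that $\gamma$ is a test extension.

Suppose $f^*\gamma\in\mathbb F$, and let $\delta\in\mathbb E(C,A)$. Choose $\eta\in\mathbb F(-,A)$ such that $e=\iota_\eta:A\to Y$ has $\mathbb F$-injective target, so that $\mathbb F(-,Y)=0$. Then $\pi_\gamma^*e_*\delta\in\mathbb F(-,Y)=0$. By (E2), $e_*\delta=a_*\gamma$ for some $a$. Consequently
$$e_*f^*\delta=a_*f^*\gamma\in\mathbb F(-,Y)=0.$$
Lemma 2.1 gives $f^*\delta\in\mathbb F$. Thus $f\in\operatorname{Ph}(\mathbb F)$, as required.

Now apply the construction in (iii)⇒(i), choosing the inflation out of $K$ to have $\mathbb F$-injective target. It gives an object-special $\operatorname{Ph}(\mathbb F)$-precover of $C$. Also $\mathbb F=\operatorname{Ph}(\mathbb F)^*$ by (a).

For the other direction we use [ZH, Theorem 5.5(II)]: if $\mathscr C$ has enough injective objects and $\mathcal I$ is object-special precovering, then $\mathcal I^*$ has enough special injective objects and $\mathcal I=\operatorname{Ph}(\mathcal I^*)$. The object-special precovers are the required phantom deflations. ∎

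## 4. Proof of Theorem B

The argument for part (1) of the next lemma is that of [BM, Theorem 3.3.3].

**Lemma 4.1.**

1. *If $\mathscr C$ has enough injective morphisms and $\mathcal I$ is a precovering ideal, then $\mathcal I^*\in\mathsf{SI}$ and $\mathcal I^\perp\in\mathsf{PE}$.*
2. *If $\mathscr C$ satisfies* (P) *and $\mathcal J$ is a preenveloping ideal, then ${}^\perp\mathcal J$ is precovering.*

*Proof.* (1) Let $\delta\in\mathbb E(C,A)$ generate $\mathbb E(-,A)$, and let $i$ be an $\mathcal I$-precover of $C$. Every element of $\mathcal I^*(-,A)$ has the form $f^*\delta$ with $f\in\mathcal I$, so it is a pullback of $i^*\delta$. By Lemma 2.1, $\iota_{i^*\delta}$ is $\mathcal I^*$-injective. Since $i\in\operatorname{Ph}(\mathcal I^*)$, we get $\mathcal I^*\in\mathsf{SI}$. Theorem A(a) gives $\mathcal I^\perp\in\mathsf{PE}$.

(2) Fix $C$ and its set $\Gamma$. For $\gamma\in\Gamma$, say $\gamma\in\mathbb E(C,K_\gamma)$, choose a $\mathcal J$-preenvelope $e_\gamma$ of $K_\gamma$. Put $\delta_\gamma=(e_\gamma)_*\gamma$.

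Every element of $\mathcal J_*(C,-)$ has the form $j_*\gamma$ with $j\in\mathcal J$ and $\gamma\in\Gamma$. It is therefore a pushout of some $\delta_\gamma$. Thus a morphism $f$ into $C$ lies in ${}^\perp\mathcal J$ exactly when all $f^*\delta_\gamma$ vanish. The morphism $i$ supplied by (P) is then a ${}^\perp\mathcal J$-precover. ∎

**Lemma 4.2.** *Condition* (P) *holds if $\mathscr C$ has enough projective morphisms or is a Grothendieck category. A Grothendieck category has enough projective morphisms if and only if its products are exact.*

The last assertion is known in the language of projective effacements [R]. We include its proof.

*Proof.* With enough projective morphisms, let $\Gamma=\{\gamma\}$ consist of a generator of $\mathbb E(C,-)$, and take $i=\pi_{\delta_\gamma}$.

Now let $\mathscr C$ be Grothendieck with generator $U$. Consider the subsets $H\subseteq\operatorname{Hom}(U,C)$ for which the canonical map $p_H:U^{(H)}\to C$ is epic. Let $\Gamma$ be the set of the corresponding extensions $\gamma_H$.

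Given $\delta\in\operatorname{Ext}^1(C,A)$, let $H$ consist of the maps $U\to C$ that lift through $\pi_\delta$. Then $p_H$ is epic and factors through $\pi_\delta$. By (E1) and (E2), $\delta$ is a pushout of $\gamma_H$. For the second part of (P), take the fibre product of the maps $\pi_{\delta_\gamma}$ over $C$.

If products are exact, the fibre product of all the $p_H$ maps epically to $C$, since it is the pullback of $\prod p_H$ along the diagonal. This map kills every extension, so it is a projective deflation.

Conversely, suppose there are enough projective morphisms, and let $B_t\to C_t$ be a family of epimorphisms. Choose a projective deflation $P\to\prod C_t$. Its components are projective morphisms, so they lift to the $B_t$. Hence $\prod B_t\to\prod C_t$ is epic. ∎

*Proof of Theorem B.* (a) By Lemma 2.1, $\mathbb F\text{-inj}$ is preenveloping and has left orthogonal $\operatorname{Ph}(\mathbb F)$. Apply Lemma 4.1(2).

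(b) Let $\mathcal I=\operatorname{Ph}(\mathbb F')$ be precovering. Since $\mathcal I^*\subseteq\mathbb F'$,
$$\mathcal I\subseteq\operatorname{Ph}(\mathcal I^*)\subseteq\operatorname{Ph}(\mathbb F')=\mathcal I.$$
Also $\mathcal I^*\in\mathsf{SI}$ by Lemma 4.1(1). Conversely, if $\mathbb F\in\mathsf{SI}$, then $\operatorname{Ph}(\mathbb F)$ is precovering by (a), and $\operatorname{Ph}(\mathbb F)^*=\mathbb F$ by Theorem A(a). This gives the bijection with $\mathsf{SI}$. Composing with Theorem A(a) and using (3.1) gives the bijection with $\mathsf{PE}$.

(c) This follows from the two parts of Lemma 4.1, since special preenvelopes are preenvelopes.

(d) If $\mathcal I\in\mathsf{PC}$, then $\mathcal I={}^\perp(\mathcal I^\perp)$ by the dual of (3.1), and $\mathcal I^\perp\in\mathsf{PE}$ by Lemma 4.1(1). By (b), $\mathcal I$ is a precovering phantom ideal. So the two classes coincide exactly when ${}^\perp\mathcal J\in\mathsf{PC}$ for every $\mathcal J\in\mathsf{PE}$. Apply Theorem A(b),(c) and Lemma 4.2. ∎

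## 5. Proof of Theorem C

For coherent sheaves on $X$, Serre duality gives a natural isomorphism $\operatorname{Ext}^1(B,A)\cong\operatorname{Hom}(A,B)^\vee$. Hence, for morphisms $q:B'\to B$ and $j:A\to A'$ of coherent sheaves,
$$q\perp j\iff qhj=0\text{ for every }h:A'\to B'.\tag{5.1}$$

Choose distinct closed points $p_n$ for $n\ge2$. Put $L_n=\mathcal O(-p_n)$ and $M_n=\mathcal O(-np_n)$, and form the exact sequences
$$0\to M_n\xrightarrow{j_n}L_n\xrightarrow{q_n}T_n\to0.$$
Let $\mathcal S$ consist of the $q_n$ and the identities of all line bundles of degree at most $-2$, taken up to isomorphism. These line bundles generate $\operatorname{Qcoh}X$. Put $\mathcal J=\mathcal S^\perp$ and $\mathcal I={}^\perp\mathcal J$. This is an ideal cotorsion pair with $\mathcal S\subseteq\mathcal I$.

**The approximations exist.** By (E1), a morphism out of $A$ lies in $\mathcal J$ exactly when it factors through every $\iota_{s^*\varepsilon}$, where $s\in\mathcal S$ and $\varepsilon\in\operatorname{Ext}^1(\operatorname{cod}s,A)$. These inflations form a set, and their joint pushout is a $\mathcal J$-preenvelope. By Theorem B(c), $\mathcal J$ is special preenveloping and $\mathcal I$ is precovering. Every map from one of our generators to $C$ factors through an $\mathcal I$-precover of $C$. So these precovers are epic.

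**Each $j_m$ lies in $\mathcal J$.** If $N$ is a line bundle of degree at most $-2$, then $\operatorname{Ext}^1(N,L_m)=H^1(N^{-1}\otimes L_m)=0$. The $L_n$ are pairwise non-isomorphic line bundles of the same degree. Thus $\operatorname{Hom}(L_m,L_n)$ is zero for $m\ne n$ and consists of scalars for $m=n$. By (5.1), $q_n\perp j_m$ for all $n$.

The map $H^1(M_n)\to H^1(L_n)$ is onto because $T_n$ is torsion, and $H^1(L_n)\ne0$. We may therefore choose
$$0\ne\delta_n\in\mathcal J_*(\mathcal O,L_n)\qquad(n\ge2).$$

**There is no special precover of $\mathcal O$.** Suppose that $\pi_\delta\in\mathcal I$, where $\delta=j_*\gamma$ with $\gamma\in\operatorname{Ext}^1(\mathcal O,B)$ and $j\in\mathcal J$. Since $H^1$ commutes with direct limits, $\gamma$ comes from a coherent subsheaf of $B$. Restricting $j$, we may assume that $B$ is coherent.

We have $\pi_\delta^*\delta_n=0$. By (E2), $\delta_n=(h_nj)_*\gamma$ for some $h_n$. So $h_nj:B\to L_n$ is a nonzero morphism in $\mathcal J$. By (5.1), $q_nh_nj=0$. Hence $\operatorname{Hom}(B,M_n)\ne0$ for every $n$.

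But $B$ is a quotient of a finite direct sum of copies of some line bundle $N$, and $\operatorname{Hom}(N,M_n)=0$ once $-n<\deg N$. This is a contradiction. ∎

## 6. Proof of Theorem D

A graph is a set with a binary relation. Call a sequence $(X_\alpha)_{\alpha\in\mathrm{Ord}}$ in a category *strictly descending* if, for all $\alpha<\beta$, there is a morphism $X_\beta\to X_\alpha$ but none $X_\alpha\to X_\beta$. We use three published results.

- WVP holds if and only if there is no strictly descending sequence of graphs [W].
- Every locally presentable category embeds fully into graphs [AR, Theorem 2.65]. This applies to coslice categories of Grothendieck categories.
- There is a functor $\Phi$ from graphs to torsion-free abelian groups such that the natural map $\mathbb Z[\operatorname{Hom}(X,Y)]\to\operatorname{Hom}(\Phi X,\Phi Y)$ is an isomorphism for all $X,Y$ [P, §3].

**(1)⇒(2).** By Theorem B(c), it suffices to show that $\mathcal J$ is preenveloping. By (E1), a morphism out of $A$ lies in $\mathcal J=\mathcal I^*\text{-inj}$ exactly when it factors through $\iota_\eta$ for every $\eta\in\mathcal I^*(-,A)$. So a map from $A$ to a product lies in $\mathcal J$ whenever its components do.

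Suppose that $A$ has no $\mathcal J$-preenvelope. Recursively choose $a_\alpha:A\to B_\alpha$ in $\mathcal J$ that does not factor through
$$b_\alpha=(a_\sigma)_{\sigma<\alpha}:A\to\prod_{\sigma<\alpha}B_\sigma.$$
For $\alpha<\beta$, projection gives a morphism $b_\beta\to b_\alpha$ under $A$. A morphism in the other direction would factor $a_\alpha$ through $b_\alpha$. Thus $(b_\alpha)$ is strictly descending, contradicting WVP.

**(2)⇒(3)** follows from Theorem A(b),(c) and Lemma 4.2. **(3)⇒(4)** is immediate.

For **(4)⇒(1)**, assume that WVP fails. We construct an ideal cotorsion pair in which $\mathbb Z/2$ has no special precover. A *pointed* module is a module with a chosen element, and pointed maps preserve these elements.

### Step 1. A descending sequence

Take a strictly descending sequence of graphs $X_\alpha$. They are nonempty. Adjoin an isolated vertex to each. The enlarged graph retracts onto the original, so the sequence remains strictly descending. Its maps can now be chosen to preserve the new vertex.

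Put $M_\alpha=\Phi X_\alpha$. The new vertex induces $\theta_\alpha:\Phi(\mathrm{pt})\to M_\alpha$, where $\mathrm{pt}$ has one vertex and no edges. The map $\theta_0$ is a basis element of $\operatorname{Hom}(\Phi(\mathrm{pt}),M_0)$, so it is not twice a homomorphism. Since $M_0$ is torsion-free, there is an element $a$ with $\theta_0(a)\notin2M_0$.

Point $M_\alpha$ by $m_\alpha=\theta_\alpha(a)$. There are pointed maps $M_\beta\to M_\alpha$ for $\alpha\le\beta$, and
$$m_\beta\notin2M_\beta,\qquad \operatorname{Hom}(M_\alpha,M_\beta)=0\quad(\alpha<\beta).\tag{6.1}$$

Let $F_\alpha$ be the free abelian group on the set $M_\alpha$, and let $R_\alpha$ be the kernel of $F_\alpha\to M_\alpha$. Define a pointed $\mathbb Z[y]$-module by
$$V_\alpha=R_\alpha\oplus F_\alpha,\qquad y(r,f)=(0,r),\qquad v_\alpha=(0,[m_\alpha]).$$
As a group, $V_\alpha$ is free and has $\mathbb Zv_\alpha$ as a direct summand. We have $yv_\alpha=0$ and $\ker y/\operatorname{im}y=M_\alpha$, with $v_\alpha$ representing $m_\alpha$. By functoriality, there are pointed $\mathbb Z[y]$-maps $V_\beta\to V_\alpha$ for $\alpha\le\beta$.

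### Step 2. An ascending sequence

The following modules are a variant of Walker's groups $P_\beta$. For an infinite cardinal $\lambda$, let $N_\lambda$ be the free abelian group on the finite strictly decreasing sequences of ordinals below $\lambda$. Point it by the empty sequence $\nu$. Make it a $\mathbb Z[x]$-module by letting $x$ delete the last entry, with $x\nu=0$.

Let $N_\infty$ have basis $e_0,e_1,\dots$ and base point $e_0$, with $xe_{r+1}=e_r$ and $xe_0=0$. There are pointed inclusions $N_\lambda\subseteq N_\mu$ for $\lambda\le\mu$. There are also pointed maps $N_\lambda\to N_\infty$, sending a sequence of length $r$ to $e_r$.

Call a $\mathbb Z[x]$-module $D$ *$x$-divisible* if $xD=D$.

**Lemma 6.1.**

1. *If $\varphi:N_\lambda\to H$ is $\mathbb Z[x]$-linear and $|H|<\lambda$, there is a $\mathbb Z[x]$-map $\varphi':N_\infty\to H$ with $\varphi'(e_0)=\varphi(\nu)$.*
2. *Let $V$ be an abelian group and $W=V\otimes_{\mathbb Z}N_\lambda$. If $w\in W$ and $xw=0$, then $W/\mathbb Zw$ has no nonzero $x$-divisible submodule.*

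*Proof.* Let $\rho(s)$ be the last entry of a sequence $s$, with $\rho(\nu)=\lambda$.

(1) Define $x^\sigma H$ by transfinite iteration, taking intersections at limit ordinals. Induction on $\sigma$ shows that $s\in x^\sigma N_\lambda$ whenever $\sigma\le\rho(s)$: if $\sigma<\rho(s)$, then $s$ is $x$ times the sequence obtained by appending $\sigma$. Hence $\varphi(\nu)\in x^\lambda H$.

Since $|H|<\lambda$, the chain $x^\sigma H$ stabilizes before $\lambda$. So $x^\lambda H$ is $x$-divisible. Define $\varphi'$ by choosing successive $x$-preimages of $\varphi(\nu)$ in this submodule.

(2) For $0\ne z\in W=\bigoplus_sV\otimes s$, let $\rho(z)$ be the least value of $\rho$ on its support. If $z=xz'$, then $\rho(z')<\rho(z)$. So $W$ has no nonzero $x$-divisible submodule.

Let $D\subseteq W$ be the preimage of an $x$-divisible submodule of $W/\mathbb Zw$. Then $D=xD+\mathbb Zw$, so $xD=x^2D$. Hence $xD=0$ and $D=\mathbb Zw$. ∎

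Choose a nondecreasing sequence of cardinals $\lambda_\alpha>2^{|V_\alpha|+|\alpha|}$, and put $S=\mathbb Z[x,y]$. Define $S$-modules
$$P_\alpha=V_\alpha\otimes N_{\lambda_\alpha},\qquad
Y_\beta=\frac{(V_\beta\otimes N_\infty)\oplus(V_0\otimes N_{\lambda_\beta})}{\mathbb Z\,(v_\beta\otimes e_0,\,-v_0\otimes\nu)},$$
where the tensor products are over $\mathbb Z$. Point $P_\alpha$ by $v_\alpha\otimes\nu$, and point $Y_\beta$ by the common image of the two base points.

Both modules are free as groups. The submodule $V_\beta\otimes N_\infty$ of $Y_\beta$ is a direct summand as a group. Lemma 6.1(2), applied to the quotient, shows that
$$\text{every $x$-divisible submodule of $Y_\beta$ lies in }V_\beta\otimes N_\infty.\tag{6.2}$$
Moreover,
$$\text{there is a pointed $S$-map }P_\alpha\to Y_\beta\text{ for all }\alpha,\beta.\tag{6.3}$$
For $\alpha\ge\beta$, map through $V_\beta\otimes N_\infty$. For $\alpha<\beta$, map through $V_0\otimes N_{\lambda_\beta}$.

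### Step 3. Passing to abelian groups

We use the classical device of marking subgroups by divisibility at different primes. Let $b_1,\dots,b_5\in S^2$ be
$$(1,0),\quad(0,1),\quad(1,1),\quad(1,x),\quad(1,y),$$
and let $q_1,\dots,q_5$ be distinct odd primes. Put
$$B=S^2+\sum_{i=1}^5S[1/q_i]\,b_i\subseteq\mathbb Q[x,y]^2,\qquad T(V)=B\otimes_SV.$$
We regard $T(V)$ as an abelian group. If $V$ is pointed by $v$, we point $T(V)$ by $b_1\otimes v$.

**Lemma 6.2.** *Let $V,W$ be $S$-modules that are free as groups. Every group homomorphism $g:T(V)\to T(W)$ equals $T(h)$ for an $S$-map $h:V\to W$. Moreover, $T(W)/2T(W)=(W/2W)^2$, with $b_1\otimes w$ corresponding to $(w,0)$.*

*Proof.* Complete each $b_i$ to an $S$-basis $b_i,b_i'$ of $S^2$. Localizing at primes gives
$$T(V)_{(q_i)}=(b_i\otimes V_{\mathbb Q})\oplus(b_i'\otimes V_{(q_i)}),\qquad T(V)_{(\ell)}=V_{(\ell)}^2\quad(\ell\notin\{q_1,\dots,q_5\}),$$
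and likewise for $W$. The case $\ell=2$ gives the last assertion. The formulas also show that $T(V)$ is torsion-free with rationalization $V_{\mathbb Q}^2$.

The largest divisible subgroup of $T(V)_{(q_i)}$ is $b_i\otimes V_{\mathbb Q}$. So $g_{\mathbb Q}$ maps it into $b_i\otimes W_{\mathbb Q}$. The cases $i=1,2,3$ force $g_{\mathbb Q}=h\oplus h$ for a linear map $h:V_{\mathbb Q}\to W_{\mathbb Q}$. The cases $i=4,5$ force $h$ to commute with $x$ and $y$.

The displayed formulas now give $h(V_{(\ell)})\subseteq W_{(\ell)}$ for every prime $\ell$; for $\ell=q_i$, use the $b_i'$ component. Thus $h(V)\subseteq W$ and $g=T(h)$. ∎

### Step 4. The incomplete pair

Let $j_\beta:\mathbb Z\to T(Y_\beta)$ send $1$ to the base point. Put
$$\mathcal I={}^\perp\{j_\beta:\beta\in\mathrm{Ord}\},\qquad\mathcal J=\mathcal I^\perp.$$
This is an ideal cotorsion pair of abelian groups.

Identify $\operatorname{Ext}^1(\mathbb Z/2,U)$ naturally with $U/2U$. Let $\varepsilon_\alpha$ and $\delta_\beta$ be the extensions given by the base points of $T(P_\alpha)$ and $T(Y_\beta)$. Since $\operatorname{Ext}^1(\mathbb Z/2,\mathbb Z)$ is cyclic, a morphism $f$ into $\mathbb Z/2$ lies in $\mathcal I$ exactly when $f^*\delta_\beta=0$ for all $\beta$. By (6.3), every $\delta_\beta$ is a pushout of every $\varepsilon_\alpha$. Hence $\pi_{\varepsilon_\alpha}\in\mathcal I$.

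Suppose that $\pi_\delta$ is a special $\mathcal I$-precover of $\mathbb Z/2$, with $\delta\in\operatorname{Ext}^1(\mathbb Z/2,U)$. Then $\pi_{\varepsilon_\alpha}^*\delta=0$ and $\pi_\delta^*\delta_\beta=0$. By (E2), for all $\alpha,\beta$ there are maps
$$T(P_\alpha)\xrightarrow{g_\alpha}U\xrightarrow{h_\beta}T(Y_\beta),\qquad (g_\alpha)_*\varepsilon_\alpha=\delta,\quad(h_\beta)_*\delta=\delta_\beta.$$
Thus $h_\beta g_\alpha$ preserves base points modulo $2$.

Choose $\alpha$ with $|\alpha|\ge|\operatorname{Hom}_{\mathbb Z}(B,U)|$. The $\mathbb Z[x]$-module
$$H=\operatorname{Hom}_{\mathbb Z[y]}\bigl(V_\alpha,\operatorname{Hom}_{\mathbb Z}(B,U)\bigr)$$
has cardinality at most $2^{|V_\alpha|+|\alpha|}<\lambda_\alpha$. Tensor–Hom adjunction gives
$$\operatorname{Hom}_{\mathbb Z}(T(V_\alpha\otimes N),U)\cong\operatorname{Hom}_{\mathbb Z[x]}(N,H).$$
By Lemma 6.1(1), $g_\alpha$ therefore yields a map $g':T(V_\alpha\otimes N_\infty)\to U$ with the same value on the base point.

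Put $\beta=\alpha+1$. By Lemma 6.2, $h_\beta g'=T(\psi)$ for an $S$-map
$$\psi:V_\alpha\otimes N_\infty\to Y_\beta$$
that preserves base points modulo $2Y_\beta$. Its image is $x$-divisible, so it lies in $V_\beta\otimes N_\infty$ by (6.2).

Restrict $\psi$ to the kernels of $x$, which are $V_\alpha\otimes e_0$ and $V_\beta\otimes e_0$. The latter is a direct summand of the group $Y_\beta$. We obtain a $\mathbb Z[y]$-map $\psi_0:V_\alpha\to V_\beta$ with
$$\psi_0(v_\alpha)=v_\beta+2t\qquad\text{for some }t\in V_\beta.$$
Applying $y$ gives $2yt=0$, so $yt=0$. On $\ker y/\operatorname{im}y$, the map $\psi_0$ thus induces a homomorphism $M_\alpha\to M_\beta$ sending $m_\alpha$ into $m_\beta+2M_\beta$. This contradicts (6.1).

Hence $(\mathcal I,\mathcal J)$ is not complete, which proves Theorem D. ∎

## 7. Two questions

We work with finite-dimensional modules over a finite-dimensional algebra over a field $k$. For any module $M$, the ideal $\{1_M\}^\perp$ is object-special preenveloping. Indeed, choose $\delta\in\operatorname{Ext}^1(M^r,A)$ whose components span $\operatorname{Ext}^1(M,A)$. Then $\iota_\delta\in\{1_M\}^\perp$, and its cokernel is $M^r$.

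Zhao and Huang ask whether Salce's lemma holds for object-special ideals [ZH, Question 5.6].

**Proposition 7.1.** *Over $\Lambda=k[x]/(x^3)$, there is a complete ideal cotorsion pair $(\mathcal I,\mathcal J)$ such that $\mathcal J$ is object-special preenveloping but $\mathcal I$ is not object-special precovering. The opposite implication also fails.*

*Proof.* Put $\mathcal J=\{1_k\}^\perp$ and $\mathcal I={}^\perp\mathcal J$. The pair is complete by Theorem A. If $1_A\in\mathcal J$, then $\operatorname{Ext}^1(k,A)=0$, so $A$ is injective. Thus object-special $\mathcal I$-precovers split. If every module had one, $\mathcal I$ would contain all morphisms, and $\mathcal J$ would consist of $\mathbb E$-injective morphisms.

There is a natural isomorphism $\operatorname{Ext}^1(k,A)\cong\ker(x^2|_A)/xA$. So the socle inclusion $j:k\to\Lambda/(x^2)$ lies in $\mathcal J$. It does not extend along $k\hookrightarrow\Lambda$, because every map $\Lambda\to\Lambda/(x^2)$ kills the socle. Hence $j$ is not $\mathbb E$-injective. Applying $k$-duality gives the last assertion. ∎

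Fu, Herzog, Hu and Zhu ask whether sums of special precovering ideals are special precovering, and dually [FHHZ, §4].

**Proposition 7.2.** *Neither $\mathsf{PE}$ nor $\mathsf{PC}$ is closed under finite sums in general.*

*Proof.* Consider representations of the quiver with arrows $i\to0$ for $i=1,2,3$. Let $S_i$ and $P_i$ be the simple and indecomposable projective representations at $i$. Then $\operatorname{Ext}^1(S_i,V)=\operatorname{coker}(V_i\to V_0)$. The ideal $\mathcal J_i=\{1_{S_i}\}^\perp$ is special preenveloping and contains $1_{P_i}$.

Let $Z$ be the representation given by three distinct lines in $k^2$. Since $\operatorname{End}Z=k$ and $\operatorname{Ext}^1(S_i,Z)\ne0$, we have $(\mathcal J_1+\mathcal J_2)(Z,Z)=0$. There is an exact sequence
$$0\to P_1\oplus P_2\to Z\to S_3\to0$$
with $S_3$ injective. So $\operatorname{Ext}^1(-,P_1\oplus P_2)\to\operatorname{Ext}^1(-,Z)$ is onto.

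Consequently, every ideal of the form $\mathcal I^\perp$ that contains $1_{P_1\oplus P_2}$ also contains $1_Z$. Thus $\mathcal J_1+\mathcal J_2$ is not of that form, and by (3.1) it is not special preenveloping. The assertion for $\mathsf{PC}$ follows by $k$-duality. ∎

## References

Numbered statements refer to the arXiv version where one is listed.

- [AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- [AS] J. Asadollahi, S. Sadeghi, *Higher ideal approximation theory*, arXiv:2010.13203.
- [BM] S. Breaz, G.-C. Modoi, *Ideal cotorsion theories in triangulated categories*, arXiv:1501.06810.
- [C] S. Cox, *Salce's problem on cotorsion pairs is undecidable*, arXiv:2103.06687.
- [EGO] S. Estrada, P. A. Guil Asensio, S. Odabaşı, *Phantom covering ideals in categories without enough projective morphisms*, arXiv:1607.06529.
- [ES] P. C. Eklof, S. Shelah, *On the existence of precovers*, Illinois J. Math. 47 (2003).
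- [FGHT] X. H. Fu, P. A. Guil Asensio, I. Herzog, B. Torrecillas, *Ideal approximation theory*, Adv. Math. 244 (2013).
- [FH] X. H. Fu, I. Herzog, *Powers of the phantom ideal*, arXiv:1312.5348.
- [FHHZ] X. H. Fu, I. Herzog, J. Hu, H. Zhu, *Lattice theoretic properties of approximating ideals*, arXiv:2007.14345.
- [HLN] M. Herschend, Y. Liu, H. Nakaoka, *$n$-exangulated categories (I): Definitions and fundamental properties*, J. Algebra 570 (2021).
- [NP] H. Nakaoka, Y. Palu, *Extriangulated categories, Hovey twin cotorsion pairs and model structures*, Cah. Topol. Géom. Différ. Catég. 60 (2019).
- [P] A. J. Przeździecki, *An almost full embedding of the category of graphs into the category of abelian groups*, Adv. Math. 257 (2014); arXiv:1104.5689.
- [R] J.-E. Roos, *Derived functors of inverse limits revisited*, J. London Math. Soc. 73 (2006).
- [SŠ] M. Saorín, J. Šťovíček, *On exact categories and applications to triangulated adjoints and model structures*, Adv. Math. 228 (2011).
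- [TWZ] L. Tan, D. Wang, T. Zhao, *Ideal approximation in $n$-angulated categories*, arXiv:2012.03398.
- [W] T. M. Wilson, *The large cardinal strength of Weak Vopěnka's Principle*, J. Math. Log. 22 (2022); arXiv:1907.00284.
- [WW] Y. Wang, J. Wei, *Ideal approximation in $n$-exangulated categories*, arXiv:2207.13465.
- [XFGS] Xu, Fu, Gao, Sun, *Ideal approximation theory in extriangulated categories*, preprint.
- [ZH] T. Zhao, Z. Huang, *Phantom ideals and cotorsion pairs in extriangulated categories*, arXiv:1611.00477.
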